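\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\Z}{\mathcal Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cO}{\mathcal O}
\newcommand{\Fq}{\mathbb F_q}\newcommand{\Ga}{\mathbb G_a}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbb A}\newcommand{\bD}{\mathbb D}
\DeclareMathOperator{\Crys}{Crys}\DeclareMathOperator{\Coh}{Coh}
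\DeclareMathOperator{\Perv}{Perv}\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}

\title[Cartier crystals on algebraic stacks]{Duality between Cartier crystals and perverse $\mathbb F_p$-sheaves on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Baudin's duality between Cartier crystals and perverse $\mathbb F_p$-sheaves from schemes to algebraic stacks. The duality of abelian categories needs no condition on the diagonal. For a stack whose diagonal is \'etale locally affine, the duality of derived categories holds on all separated representable stacks over it if and only if no stabilizer contains $\Ga$.

For a quotient stack from geometric invariant theory, we deduce that the derived duality holds on all closed substacks if and only if every stabilizer is reductive.
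\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The duality for schemes}

Let $X$ be a Noetherian $F$-finite scheme of characteristic $p$. Cartier crystals on $X$ are coherent sheaves $M$ with a map $F_*M\to M$, taken modulo those on which this map is nilpotent \cite{BB11}. Baudin proved in \cite{Bau23} that if $X$ is semi-separated, then every unit dualizing complex on $X$ gives an equivalence
\[ D^b(\Crys^C_X)^{op}\cong D^b_c(X_{\text{\'et}},\mathbb F_p). \]
It takes crystals to Gabber's perverse sheaves \cite{Gab04} and commutes with proper pushforwards. This extended results of Emerton--Kisin \cite{EK04} and Schedlmeier \cite{Sch16}; see also \cite{BBLSZ}.

The duality has since been extended to coefficients in $\mathbb Z/p^n$ \cite{Bau25}, lifted to $\infty$-categories \cite{Ren26}, and given a covariant form on Noetherian $F$-finite schemes \cite{BR26}. Every such scheme is now known to have a unit dualizing complex \cite{BBST26}.

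All these results concern schemes. Equivariant perverse $\mathbb F_p$-sheaves, such as those in the work of Cass \cite{Cas19}, live on stacks. Our aim is to determine how much of the duality survives there.

\subsection{A duality on algebraic stacks}

Let $q$ be a power of $p$, and let $\X$ be a Noetherian $F$-finite algebraic stack over $\Fq$ with a unit dualizing complex (Definition \ref{def:udc}). Any stack of finite type over a Noetherian $F$-finite $\Fq$-scheme is an example. We define Cartier crystals on $\X$ as Cartier modules modulo nilpotent ones, and first prove the following by descent.

\begin{theorem*}[Theorem \ref{thm:abelian}]
There is an equivalence $(\Crys^C_\X)^{op}\cong\Perv_c(\X,\Fq)$, compatible with higher direct images under proper schematic morphisms.
\end{theorem*}

This equivalence extends to a t-exact functor
\begin{equation}\label{eq:duality}
D^b(\Crys^C_\X)^{op}\longrightarrow D^b_c(\X,\Fq).
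\end{equation}
Descent does not decide whether \eqref{eq:duality} is an equivalence, because its source is not local for the smooth topology.

We call $\X$ \emph{locally semi-separated} if it has a representable \'etale cover by a stack with affine diagonal. This is automatic for schemes, algebraic spaces and Deligne--Mumford stacks. Our main theorem is the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\X$ be locally semi-separated. The following are equivalent:
\begin{enumerate}
\item no geometric stabilizer of $\X$ contains $\Ga$;
\item for every separated representable morphism of finite type $\Y\to\X$, the functor $D^b(\Crys^C_\Y)^{op}\to D^b_c(\Y,\Fq)$ is an equivalence.
\end{enumerate}
In this case, the equivalences commute with derived pushforwards along proper schematic morphisms.
\end{theorem*}

So Baudin's theorem holds in full for algebraic spaces and Deligne--Mumford stacks, with no separation or tameness assumption. It also holds for stacks with finite diagonal and for quotients of separated schemes by tori. The last case is special to $p$-torsion coefficients: the $\ell$-adic constructible category of $B\Gm$ is not the derived category of its perverse heart. Some condition on the diagonal is needed, even when all stabilizers are finite (Example \ref{ex:nonseparated}).

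\subsection{Quotients by reductive groups}

For the stacks of geometric invariant theory, we also find the exact condition when only closed substacks are tested.

\begin{theorem*}[Theorem \ref{thm:git}]
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. Let it act on a separated scheme $X$ of finite type which is covered by $G$-stable affine opens. Then \eqref{eq:duality} is an equivalence for every closed substack of $[X/G]$ if and only if the reduced identity component of every stabilizer is reductive.
\end{theorem*}

For an arbitrary single stack, no criterion in terms of the stabilizers alone can exist (Example \ref{ex:plane}), and we do not give a criterion in that generality. Our derived results do not cover non-affine stabilizers.

\subsection{Methods and related work}

As in Beilinson's theorem \cite{Bei87}, the problem is to efface extension classes, and the tool is the t-exactness of affine morphisms. For $\Fq$-sheaves, this exactness is proved in \cite{Bau23} and \cite{BBLSZ}. Our main observation concerns a smooth affine morphism $v\colon V\to\X$ of relative dimension $d$ from a scheme. The complex $Rv_!\Fq[d]$ is a sheaf, and tensoring with it is a perverse t-exact functor which factors through $V$. A nowhere vanishing section of this sheaf transports Baudin's theorem from $V$ to $\X$. Such sections exist \'etale locally, for suitable $v$, exactly when no stabilizer contains $\Ga$.

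The same condition on stabilizers governs compact generation of quasi-coherent derived categories \cite{HNR19,AHHLR}. We use neither those results nor local structure theorems for stacks. Asking for the duality on all closed substacks is an analogue of the serial faithfulness of Cipriani--Woolf \cite{CW26}. One step in Section \ref{sec:git} adapts the contraction principle of \cite{Bra03,DG14}.

\subsection{Notations}

\begin{itemize}
\item The symbol $F$ is the $q$-power Frobenius. Sheaves have coefficients in $\Fq$, and t-exactness for sheaves refers to the perverse t-structure.
\item A \emph{stack} is a Noetherian algebraic stack over $\Fq$ with a smooth cover by an $F$-finite scheme. \emph{Representable} means representable by algebraic spaces, and \emph{schematic} means representable by schemes.
\item A \emph{chart} is a smooth morphism $U\to\X$ of constant relative dimension $d_U$, with $U$ a separated Noetherian scheme. Morphisms of charts are required to be smooth.
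\item For $x\in|\X|$, we write $\cB_x$ for the residual gerbe and $k(x)$ for its residue field. We write $G_x$ for the stabilizer of a geometric point $\bar x$ above $x$, and set $H_x=(G_x)^\circ_{\mathrm{red}}$.
\item The point $x$ is \emph{toral} (resp.\ \emph{reductive}) if $H_x$ is a torus (resp.\ a reductive group). If $G_x$ is affine, then $x$ is toral if and only if $G_x$ does not contain $\Ga$.
\item Over an algebraically closed field we have $R\Gamma(\mathbb P^1,\Fq)=\Fq$, whence
\begin{equation}\label{eq:line}
R\Gamma_c(\bA^1,\Fq)=0\quad\text{and}\quad R\Gamma_c(\Gm,\Fq)=\Fq[-1].
\end{equation}
\end{itemize}

\section{Preliminaries}

\subsection{Results about schemes}

Let $U$ be a separated Noetherian $F$-finite scheme. By \cite[Propositions 5.1.1 and 5.1.3]{Bau23}, a unit dualizing complex on $U$ amounts to a dualizing complex $\omega_U^\bullet$ with an isomorphism $\omega_U^\bullet\cong F^!\omega_U^\bullet$. Let $\delta$ be its dimension function, so that the local cohomology of $\omega_U^\bullet$ at $u$ lies in degree $-\delta(u)$.

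A complex in $D^b_c(U)$ lies in ${}^pD^{\le0}$ if its stalk at each $\bar u$ lies in degrees $\le-\delta(u)$. It lies in ${}^pD^{\ge0}$ if its local cohomology at each $\bar u$ lies in degrees $\ge-\delta(u)$. We write $\Coh^C_U$ and $\Coh^F_U$ for coherent Cartier modules and Frobenius modules, and $\Sol$ for the functor of Frobenius fixed points.

\begin{theorem}[{\cite[4.2.7, 4.3.5, 5.1.7, 5.2.7, 5.3.4]{Bau23}}]\label{thm:baudin}
Let $f\colon V\to U$ be a morphism of finite type between separated Noetherian $F$-finite schemes. Fix a unit dualizing complex $\omega_U^\bullet$, and set $\omega_V^\bullet=f^!\omega_U^\bullet$.
\begin{enumerate}
\item Grothendieck duality lifts to an equivalence $\bD\colon D^b(\Coh^C_U)^{op}\to D^b(\Coh^F_U)$.
\item The functor $\Sol\circ\,\bD$ induces an equivalence $D^b(\Crys^C_U)^{op}\to D^b_c(U)$, taking the standard t-structure to the perverse one.
\item If $f$ is proper, the isomorphism of Grothendieck duality lifts to $\bD Rf_*\cong Rf_*\bD$, and $\Sol$ commutes with $Rf_*$.
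\item The functor $Rf_!$ on sheaves is right t-exact, and it is t-exact if $f$ is affine.
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite{Bau23}, the function $\delta$ is normalized to be $u\mapsto\dim\overline{\{u\}}$. This is not always possible, as pointed out in \cite{Ren26}. The comparison of t-structures in \cite[5.2.2--5.2.6]{Bau23} only uses that $\delta$ is the dimension function of $\omega_U^\bullet$.
\end{rem}

\subsection{Perverse sheaves on stacks}

\begin{defn}\label{def:udc}
A \emph{unit dualizing complex} on a stack $\X$ assigns a unit dualizing complex $\omega_U^\bullet$ to every separated scheme $U$ of finite type over $\X$. It also assigns an isomorphism of unit dualizing complexes $g^!\omega_U^\bullet\cong\omega_V^\bullet$ to every $\X$-morphism $g\colon V\to U$, compatibly with composition.
\end{defn}

Suppose that $\X$ is of finite type over a Noetherian $F$-finite scheme $S$. Then the upper shriek pullbacks of a unit dualizing complex on $S$ form one on $\X$. One exists on $S$ by \cite[Corollary 5.1.15]{Bau23} if $S$ is affine, and by \cite{BBST26} in general. From now on, $\X$ has a fixed unit dualizing complex, and stacks of finite type over $\X$ carry the induced one.

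Let $D^b_c(\X)$ be the limit, along pullbacks, of the $\infty$-categories $D^b_c(U)$ for $U$ as in the definition. It satisfies smooth descent. For a smooth morphism $g$ of relative dimension $d$, the functor $g^*[d]$ is t-exact, since it is dual to the exact functor $g^![-d]$ on modules. So $D^b_c(\X)$ has a bounded t-structure whose heart $\Perv_c(\X)$ consists of the $K$ such that $K|_U[d_U]$ is perverse for every chart $U$. This heart is the limit over all charts of the categories $\Perv_c(U)[-d_U]$. All of this only depends on $\X_{\mathrm{red}}$.

For morphisms of finite type between algebraic spaces, $Rf_!$ is defined for all torsion coefficients. It is compatible with composition and satisfies base change and the projection formula (see \cite{LZ12}). It therefore extends to representable morphisms of stacks. It is left adjoint to $f^*$ when $f$ is \'etale, and it equals $Rf_*$ when $f$ is proper. By Theorem \ref{thm:baudin}(4), it is t-exact when $f$ is affine.

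\subsection{Categorical preparations}

\begin{defn}
We say that $\X$ satisfies $(D)$ if the realization functor $D^b(\Perv_c(\X))\to D^b_c(\X)$ is an equivalence. It satisfies $(D^+)$ if all its closed substacks satisfy $(D)$.
\end{defn}

Separated schemes satisfy $(D^+)$, by Theorem \ref{thm:baudin}(2) and Lemma \ref{lem:efface} below.

To have injective objects, we use $\cC(\X)=\Ind(D^b_c(\X)^{op})$. By \cite[Proposition 2.13]{AGH19}, it has a right complete t-structure compatible with filtered colimits. Its heart is the Grothendieck category $\cA(\X)=\Ind(\Perv_c(\X)^{op})$. We call the objects of $\Perv_c(\X)^{op}$ \emph{finite}. They are compact and generate $\cC(\X)$. An object $I\in\cA(\X)$ is \emph{acyclic} if $\Hom_{\cC(\X)}(M,I[n])=0$ for all finite $M$ and all $n>0$. For injective $I$, this vanishing always holds when $n=1$.

We write $f^\dagger$ and $f_+$ for the functors on $\cC$ induced by $f^*$ and $Rf_!$. If $f$ is representable and \'etale, then $f^\dagger$ is t-exact and left adjoint to $f_+$. If $i$ is a closed immersion with open complement $j$, then $i_+$ is t-exact and left adjoint to $i^\dagger$, and there is a triangle
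\begin{equation}\label{eq:triangle}
i_+i^\dagger\to\mathrm{id}\to j_+j^\dagger\xrightarrow{+1}.
\end{equation}

\begin{lemma}\label{lem:efface}
The following are equivalent:
\begin{enumerate}
\item $\X$ satisfies $(D)$;
\item for perverse $\cP,\cQ$ and $n>0$, every map $\cP\to\cQ[n]$ is killed by a monomorphism $\cQ\to\cQ'$ of perverse sheaves;
\item for finite $M,N$ and $n>0$, every map $M\to N[n]$ is killed by a monomorphism $N\to N'$ of finite objects;
\item every injective object of $\cA(\X)$ is acyclic;
\item every finite object embeds in an acyclic one.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (2) and (3) are the two dual forms of the standard criterion for (1), see \cite[Proposition 3.1.16]{BBD82} and \cite[Lemma 1.4]{Bei87}.

Assume (3), and let $I$ be injective. By compactness, a map $M\to I[n]$ factors through $N[n]$ for some finite $N\to I$. The latter map extends along any monomorphism $N\to N'$, so (4) holds. Clearly (4) implies (5). Finally, let $N$ embed in an acyclic $I$. By compactness, a map $M\to N[n]$ dies in some finite $N'$ through which $N\to I$ factors. Then $N\to N'$ is a monomorphism, which gives (3).
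\end{proof}

\begin{lemma}\label{lem:restrict}
Let $i\colon\Z\to\X$ be a closed immersion with open complement $j$, and assume that $\Z$ satisfies $(D)$. Suppose either that $\X$ satisfies $(D)$ or that $j$ is affine. Then for every injective $I\in\cA(\X)$, the complex $i^\dagger I$ is an injective object of $\cA(\Z)$.
\end{lemma}

\begin{proof}
The functor $i^\dagger$ is left t-exact, and $H^0i^\dagger$ has an exact left adjoint. So $H^0i^\dagger I$ is injective, hence acyclic. For finite $M$ on $\Z$ and $n>0$, we deduce that
\[ \Hom(M,(\tau^{>0}i^\dagger I)[n])=\Hom(i_+M,I[n]). \]
If $\X$ satisfies $(D)$, these groups all vanish, so $\tau^{>0}i^\dagger I=0$. If $j$ is affine, then $\tau^{>0}i^\dagger I$ is concentrated in degree $1$ by \eqref{eq:triangle}, and the vanishing for $n=1$ suffices.
\end{proof}

\section{Cartier modules on stacks}

\subsection{The category of Cartier crystals}

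A Cartier structure $\kappa\colon F_*M\to M$ is equivalent to its adjoint $\kappa^\flat\colon M\to F^!M$. On a chart $U$, we place all modules in degree $-d_U$. For a morphism of charts $g\colon V\to U$, the functor
\[ g^!M=g^*M\otimes\omega_{V/U}[d_V-d_U] \]
is then exact on modules. Through $g^!F^!\cong F^!g^!$, it acts on Cartier modules, compatibly with composition.

\begin{defn}
A \emph{Cartier module} on $\X$ is a family of coherent Cartier modules $M_U$ on the charts, with isomorphisms $g^!M_U\cong M_V$ compatible with composition. It is \emph{nilpotent} if all $M_U$ are. Cartier modules form an abelian category, and $\Crys^C_\X$ is its quotient by the Serre subcategory of nilpotent ones.
\end{defn}

For a scheme this is the usual category, since every chart is Zariski locally smooth over an affine open subscheme.

Let $f\colon\Y\to\X$ be proper and schematic. If $U$ is a chart of $\X$, then $\Y_U$ is a chart of $\Y$, and we set $(R^if_*M)_U=R^if_{U,*}M_{\Y_U}$. The transition maps come from the base change isomorphism $g^!Rf_*\cong Rf_*g^!$, which is the Grothendieck dual of flat base change. These functors pass to crystals.

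\begin{lemma}\label{lem:glue}
The functor $\Crys^C_\X\to\varprojlim_U\Crys^C_U$, with the limit taken over all charts, is an equivalence.
\end{lemma}

\begin{proof}
We recall some facts from \cite[Sections 2 and 3]{BB11}. On a scheme, the images of the iterates of $\kappa$ stabilize to a submodule $\underline M$. The kernels of the iterates of $\kappa^\flat$ stabilize to a submodule $M_{\mathrm{nil}}$. One calls $M$ minimal if $\underline M=M$ and $M_{\mathrm{nil}}=0$. The module $\underline M/(\underline M)_{\mathrm{nil}}$ is minimal and defines the same crystal as $M$. The functor from minimal modules to crystals is an equivalence.

Both submodules commute with $g^!$. For $M_{\mathrm{nil}}$, this follows from exactness of $g^!$. For $\underline M$, we may work locally and assume that $g$ is \'etale or is the projection $\bA^1_U\to U$. The first case holds because $F_*$ commutes with \'etale pullback. In the second case, the Cartier structure sends $mt^i\,dt/t$, for $i\geq1$, to $\kappa(m)t^{i/q}\,dt/t$ if $q$ divides $i$, and to $0$ otherwise. Its image is thus $g^!(\operatorname{im}\kappa)$.

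It follows that the composite
\[ \{\text{minimal modules on }\X\}\to\Crys^C_\X\to\varprojlim_U\Crys^C_U \]
is an equivalence, and that the first functor is essentially surjective. The second is exact and kills no nonzero object, so it is faithful. Hence both are equivalences.
\end{proof}

\subsection{The duality of abelian categories}

\begin{theorem}\label{thm:abelian}
The functors $\Sol\circ\,\bD$ on the charts glue to an equivalence
\[ \mathcal S\colon(\Crys^C_\X)^{op}\to\Perv_c(\X). \]
For $f\colon\Y\to\X$ proper and schematic, there are natural isomorphisms $\mathcal S(R^if_*M)\cong{}^pH^{-i}(Rf_*\mathcal SM)$.
\end{theorem}

\begin{proof}
Let $M,N$ be Cartier modules on a chart $U$. By Theorem \ref{thm:baudin}(1) and Grothendieck duality, a map $\bD M\to\bD N$ in $D^b(\Coh^F_U)$ is the same as a map of underlying complexes in $D(\cO_U)$ which commutes with the Frobenius structures. Indeed, both amount to a map of Cartier modules $N\to M$. We may therefore construct and compare such maps in $D(\cO_U)$.

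Grothendieck duality gives isomorphisms $\bD g^!\cong Lg^*\bD$ on underlying complexes, compatible with composition. Applying this compatibility to $gF=Fg$ shows that, for a morphism of charts $g$, the isomorphism $\bD g^!M\cong g^*\bD M$ respects the Frobenius structures. By the previous paragraph, it lifts to $D^b(\Coh^F_V)$, and the lifts are compatible with composition. Since $\Sol$ commutes with pullbacks, the equivalences $(\Crys^C_U)^{op}\cong\Perv_c(U)[-d_U]$ form an equivalence of diagrams. We obtain $\mathcal S$ by taking limits and using Lemma \ref{lem:glue}.

Now apply, on each chart, the cohomology functors of the t-structure transported by $\bD$ to the isomorphism $\bD Rf_*M\cong Rf_*\bD M$. The resulting isomorphisms respect the transition maps, since this can be checked on underlying complexes, where it holds by construction. Applying $\Sol$ gives the second statement.
\end{proof}

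We define \eqref{eq:duality} as $D^b(\mathcal S)$ followed by the realization functor. It is an equivalence if and only if $\X$ satisfies $(D)$. Through $\mathcal S$, the category $\cA(\X)$ is that of ind-crystals, and the finite objects are the crystals.

\section{The derived duality}

\subsection{\'Etale descent}

\begin{lemma}\label{lem:affine}
Let $\X$ be locally semi-separated, and let $\Z\to\X$ be representable and of finite type. Assume that $\Z$ is reduced and nonempty, and that its points are reductive. Then some nonempty open substack of $\Z$ is affine over $\X$.
\end{lemma}

\begin{proof}
After shrinking, $\Z$ is a gerbe over an integral affine scheme $Z$ \cite[Tag 06RC]{Stacks}. The residual gerbe $\cB_\eta$ at its generic point is the limit of the preimages of the principal opens of $Z$, with affine transition maps. By a limit argument on a chart of $\X$, it suffices to show that $\cB_\eta\to\X$ is affine.

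Over some finite extension $K$ of $k(\eta)$, there are a connected reductive group $H$ and a finite surjective morphism $BH\to\cB_\eta$. By Chevalley's theorem, a Noetherian algebraic space with a finite cover by an affine scheme is affine \cite[Tag 07VP]{Stacks}. So it suffices to show that $BH\to\X$ is affine.

This can be checked on a representable \'etale cover of $\X$. As $H$ is connected, the pullback of $BH$ to such a cover is a finite disjoint union of stacks $BH_{K'}$, with $K'/K$ finite separable. We may thus assume that $\X$ has affine diagonal.

For an affine chart $V$, the scheme $W=\Spec K\times_\X V$ is then affine, and $BH\times_\X V=[W/H]$ is an algebraic space. A quotient of an affine scheme by a reductive group is adequately affine, and an adequately affine algebraic space is affine \cite[Theorems 9.1.4 and 4.3.1]{Alp14}.
\end{proof}

\begin{lemma}\label{lem:flasque}
Let $\X$ be locally semi-separated, and let $f\colon\Y\to\X$ be representable and of finite type. Assume that $\Y$ satisfies $(D^+)$ and that its points are reductive. Then $f_+I\in\cA(\X)$ for every injective $I\in\cA(\Y)$.
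\end{lemma}

\begin{proof}
We may assume that $\Y$ is reduced and nonempty, and we use Noetherian induction. By Lemma \ref{lem:affine}, there is an open immersion $j$ into $\Y$, with nonempty source, such that $fj$ is affine. Let $i$ be its complement. From \eqref{eq:triangle} we get a triangle
\[ (fi)_+i^\dagger I\to f_+I\to(fj)_+j^\dagger I\xrightarrow{+1}. \]
The first term lies in the heart by Lemma \ref{lem:restrict} and induction. The third does because $fj$ is affine. Hence so does $f_+I$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $\X$ be locally semi-separated with reductive points, and let $e\colon\X'\to\X$ be representable, \'etale and surjective. If $\X'$ satisfies $(D^+)$, then so does $\X$.
\end{prop}

\begin{proof}
The hypotheses pass to closed substacks, so it is enough to prove $(D)$. Let $N$ be a finite object on $\X$, and embed $e^\dagger N$ in an injective $I$. By Lemma \ref{lem:flasque}, $e_+I$ lies in the heart. It is acyclic, because $\Hom(M,e_+I[n])=\Hom(e^\dagger M,I[n])$.

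The embedding $e^\dagger N\to I$ factors through $e^\dagger e_+I$, and $e^\dagger$ is exact and faithful on the heart. So the adjoint map $N\to e_+I$ is a monomorphism. We conclude by Lemma \ref{lem:efface}(5).
\end{proof}

\subsection{The sheaf attached to a chart}

In this subsection, $\X$ has affine diagonal. Let $v\colon V\to\X$ be a chart of relative dimension $d$ with $V$ affine. Then $v$ is an affine morphism. We set
\[ \cE_v=Rv_!\Fq[d]. \]

\begin{prop}\label{prop:sheaf}
\begin{enumerate}
\item The complex $\cE_v$ is a constructible sheaf in degree $0$.
\item Every section of $\cE_v$ over a chart has open and closed support.
\item The union of the supports of the $\cE_v$, as $v$ varies, is the set of toral points. In particular, this set is open.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The stalk at $\bar x$ is $R\Gamma_c(V_{\bar x},\Fq[d])$, and $V_{\bar x}$ is smooth and affine of pure dimension $d$. So the stalk lies in degree $0$ by Theorem \ref{thm:baudin}(4).

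(2) The support of a section $s$ is closed, so we must show that it is stable under generization. Any specialization in a Noetherian $\Fq$-scheme is realized by a morphism from $S=\Spec K[[t]]$, with $K$ algebraically closed. Normalize $\delta$ on $S$ to vanish at the closed point. Then $\Fq[1]$ and the skyscraper sheaf at the closed point are perverse.

By base change and Theorem \ref{thm:baudin}(4), applied to $V_S\to S$, the complex $\cE_v|_S[1]$ is perverse. Hence there is no nonzero map from the skyscraper sheaf to $\cE_v|_S$. In other words, if $s$ is nonzero at the closed point of $S$, it is nonzero at the generic point.

(3) The group $G_x$ acts freely on $V_{\bar x}$. Suppose that it contains $\Ga$. Stratifying $V_{\bar x}/\Ga$ by affine schemes, we stratify $V_{\bar x}$ by products with $\bA^1$. So $(\cE_v)_{\bar x}=0$ by \eqref{eq:line}.

Now let $x$ be toral, and choose an affine chart $V$ whose image contains $x$. The scheme $V_x=V\times_\X\cB_x$ is of finite type over $k(x)$, and is homeomorphic to a subspace of $V$. Choose a closed point of $V_x$, and let $W$ be its closure in $V$. Then $W_{\bar x}$ is a nonempty finite union of free $G_x$-orbits. Its reduction is a disjoint union of tori, so $R\Gamma_c(W_{\bar x},\Fq)\neq0$ by \eqref{eq:line}.

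Suppose that $R\Gamma_c(V'_{\bar x},\Fq)=0$ for all principal opens $V'\subseteq V$. By Mayer--Vietoris, the same holds for all opens, in particular for $V$ and $V\setminus W$. By excision it then holds for $W$, a contradiction. So some principal open of $V$ is a chart whose sheaf is nonzero at $x$. Finally, the support of each $\cE_v$ is open by (2).
\end{proof}

A constructible sheaf is represented by its \'etale space, which is representable, \'etale and of finite type over $\X$. For $\cE_v$, the zero section of this space is open and closed by Proposition \ref{prop:sheaf}(2). Being a group over $\X$ with closed zero section, the space is separated over $\X$. Let $\X_v$ be the complement of the zero section. Then $\X_v\to\X$ is representable, separated and \'etale, and its image is the support of $\cE_v$.

\begin{prop}\label{prop:key}
The stack $\X_v$ satisfies $(D^+)$.
\end{prop}

\begin{proof}
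Let $\Z\subseteq\X_v$ be closed, and let $w\colon W\to\Z$ be the base change of $v$. The algebraic space $W$ is separated and quasi-finite over $V$. It is therefore a separated scheme, and satisfies $(D)$. By the projection formula, the functor
\[ \Phi=\cE_v|_\Z\otimes(-)\cong Rw_!\,w^*[d] \]
is t-exact on $D^b_c(\Z)$. The tautological section of $\cE_v|_\Z$ gives a natural transformation $s\colon\mathrm{id}\to\Phi$. As this section vanishes nowhere, each $s_K$ is split injective on every stalk.

We claim that $s_\cQ$ is a monomorphism for perverse $\cQ$. Let $\mathcal K$ be its kernel. By naturality, the composite $\mathcal K\to\Phi\mathcal K\to\Phi\cQ$ is zero. The second arrow is a monomorphism because $\Phi$ is exact, so $s_{\mathcal K}=0$. Looking at stalks, we get $\mathcal K=0$.

Now let $\xi\colon\cP\to\cQ[n]$ with $\cP$ perverse and $n>0$. On $W$, choose a monomorphism $\alpha\colon w^*\cQ[d]\to\cQ'$ of perverse sheaves which kills $w^*\xi[d]$. The composite
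\[ \cQ\xrightarrow{\ s_\cQ\ }\Phi\cQ\xrightarrow{\ Rw_!\alpha\ }Rw_!\cQ' \]
is a monomorphism of perverse sheaves. It kills $\xi$, since $s_\cQ[n]\circ\xi=\Phi(\xi)\circ s_\cP$. We conclude by Lemma \ref{lem:efface}(2).
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\X$ be a locally semi-separated stack with a unit dualizing complex. The following are equivalent:
\begin{enumerate}
\item every point of $\X$ is toral;
\item every closed point of $\X$ is toral;
\item for every separated representable morphism of finite type $\Y\to\X$, the functor $D^b(\Crys^C_\Y)^{op}\to D^b_c(\Y)$ is an equivalence.
\end{enumerate}
Suppose that they hold, and let $f\colon\Y\to\X$ be proper and schematic. Then $Rf_*$ on sheaves corresponds to the right derived functor of $f_*$ on crystals, computed with injective ind-crystals.
\end{theorem}

\begin{proof}
Representable \'etale morphisms are open and preserve the groups $H_x$. So the toral locus is open by Proposition \ref{prop:sheaf}(3). Since every point specializes to a closed point, (1) and (2) are equivalent.

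Assume (1). Any $\Y$ as in (3) is again locally semi-separated with toral points, so we only need to treat $\X$. By Proposition \ref{prop:descent}, it suffices to prove $(D^+)$ when $\X$ has affine diagonal. By Proposition \ref{prop:sheaf}(3), finitely many of the $\X_v$ then form an \'etale cover of $\X$. Propositions \ref{prop:key} and \ref{prop:descent} show that $\X$ satisfies $(D^+)$.

Assume that (2) fails at a closed point $x$. For some finite extension $K$ of $k(x)$, there is a separated representable morphism of finite type $\Y=B\mathbb G_{a,K}\to\cB_x\subseteq\X$. The Artin--Schreier extension
\[ 0\to\Fq\to\Ga\to\Ga\to0 \]
defines an $\Fq$-gerbe over $\Y$, and hence a class $\xi\in H^2(\Y,\Fq)$. This class is nonzero over $\overline K$. Indeed, a section of the gerbe would split the extension, which is impossible as $\Ga$ is connected.

Up to a common shift, the perverse sheaves on $\Y$ are the local systems, and these become constant over $\overline K$. So any monomorphism $\Fq\to\cL$ splits over $\overline K$ and cannot kill $\xi$. Thus (3) fails.

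Finally, assume (1) and let $f$ be proper and schematic. The injectives on $\X$ and $\Y$ are acyclic, so $D^+(\cA)$ is identified with the bounded below part of $\cC$ on both stacks \cite[dual of Proposition 1.3.3.7]{HA}. The functor $f_+$ is left t-exact by Theorem \ref{thm:baudin}(4), and it takes injectives to the heart by Lemma \ref{lem:flasque}. Such a functor is the right derived functor of its $H^0$ \cite[dual of Theorem 1.3.3.2]{HA}. By Theorem \ref{thm:abelian}, we have $H^0f_+=f_*$.
\end{proof}

\begin{example}\label{ex:nonseparated}
The hypothesis on the diagonal cannot be removed. Let $S=\Spec k[[t]]$ with $k$ algebraically closed, and let $\eta$ be its generic point. Let $G\subseteq\mathbb G_{a,S}$ be defined by $z^p=t^{p-1}z$. Let $E\subseteq(\mathbb Z/p)_S$ be the open subgroup obtained by deleting the nonzero points of the special fibre. The map $a\mapsto at$ is a monomorphism $E\to G$. Set $\X=B(G/E)$. Its stabilizers are trivial at the generic point and $\alpha_p$ at the closed point $y$. Normalize $\delta$ to vanish at the closed point of $S$.

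The morphism $BG\to\X$ is a gerbe under the \'etale group $E$, and is an isomorphism over $y$. By excision on the nerve of $E$, it preserves cohomology with supports in $y$. All terms of the nerve of $G$ are strictly local with residue field $k$, so $R\Gamma(BG,K)=K_{\bar y}$.

Let $\cQ$ be perverse on $\X$, with generic fibre $\cL[1]$, and let $i$ be the inclusion of $\cB_y$. As $\cQ_{\bar y}$ lies in degrees $\le0$, the localization sequence on $BG$ gives
\[ \Hom(i_*\Fq,\cQ[2])\cong H^2(\eta\times B(\mathbb Z/p),\cL), \]
where $\mathbb Z/p$ acts trivially on $\cL$. Take $\cQ=\Fq[1]$ and a nonzero class in $H^2(\mathbb Z/p,\Fq)$. Restricting to $\bar\eta$, we see that no monomorphism kills it. So $\X$ does not satisfy $(D)$.
\end{example}

\section{Application to quotients by reductive groups}\label{sec:git}

Let $k$ be algebraically closed of characteristic $p$, and let $G$ be a connected reductive $k$-group with a Borel subgroup $B$. Let $X$ be a separated $G$-scheme of finite type, covered by $G$-stable affine opens. The stack $\X=[X/G]$ has affine diagonal, and we give it the unit dualizing complex coming from $k$.

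For a point $x$ of a stack of finite type over $k$, set
\[ \delta(x)=\dim\overline{\{x\}}=\operatorname{trdeg}_kk(x)-\dim G_x. \]
A complex lies in ${}^pD^{\le0}$ if and only if its stalk at each $x$ lies in degrees $\le-\delta(x)$. At a generic point $x$ of the stack, the stalk functor is t-exact up to the shift by $\delta(x)$.

\subsection{Immediate specializations}

Consider the following condition on $\X$:
\begin{center}
$(P)$\quad if $y$ is an immediate specialization of $x$ in $|\X|$, then $\delta(y)=\delta(x)-1$.
\end{center}

\begin{lemma}\label{lem:purity}
Condition $(P)$ holds if all points of $\X$ are reductive. It also holds if $\X$ satisfies $(D^+)$.
\end{lemma}

\begin{proof}
Let $y$ be an immediate specialization of $x$. We may replace $\X$ by the reduced closure of $x$. Set $d=\delta(x)$ and $c=d-\delta(y)\geq1$.

Suppose that all points are reductive. By Lemma \ref{lem:affine}, some nonempty open substack not containing $y$ is affine over $\X$. Its complement has pure codimension one \cite[21.12.7]{EGA}, and $y$ is a generic point of this complement. So $c=1$.

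Suppose now that $(D^+)$ holds and that $c\geq2$. Let $S$ be the strict localization of a chart at a generic point of the fibre over $y$. It is reduced, excellent and of pure dimension $c$. Its punctured spectrum $S^\circ$ maps to $\cB_x$, because the specialization is immediate. Fix a connected component $C$ of $S^\circ$, and let $J$ be the image of $\pi_1(C)$ in $\pi_1(\cB_x)$.

We claim that $J$ is finite. Since $c\geq2$, the ring $\Gamma(S^\circ,\cO)$ lies in the normalization of $\cO(S)$. So $\Gamma(C,\cO)$ is finite over $\cO(S)$, and hence is strictly Henselian local. The map $C\to\Spec k(x)$ factors through its spectrum. Thus $J$ maps trivially to the absolute Galois group of $k(x)$, and lies in the image of the finite group $\pi_0(G_x)$.

Choose a finite quotient of $\pi_1(\cB_x)$ into which $J$ injects, and let $\cL$ be its regular representation. It is a nonzero free $\Fq[J]$-module. Spread $\cL$ out to a dense open substack with inclusion $j$, and set $\cP={}^pH^0(j_!\cL[d])$.

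Let $i$ be the inclusion of $\overline{\{y\}}$. Embed the finite object $N$ corresponding to $\cP$ in an injective $I$. By Lemma \ref{lem:restrict}, $H^c(i^\dagger I)=0$. By compactness, some monomorphism $N\to N'$ of finite objects induces zero on $H^c\circ i^\dagger$. In other words, there is an epimorphism $\cP'\to\cP$ which induces zero on ${}^pH^{-c}\circ i^*$. It then induces zero on $\mathcal H^{-d}(-)_{\bar y}$.

Write $\cL'[d]$ for the restriction of $\cP'$ to $\cB_x$. The local cohomology of $\cP$ and $\cP'$ at the closed point of $S$ vanishes in degrees $<-d+c$, so in degrees $-d$ and $-d+1$. Hence the map on $\mathcal H^{-d}(-)_{\bar y}$ is $H^0(S^\circ,\cL')\to H^0(S^\circ,\cL)$. It has $(\cL')^J\to\cL^J$ as a direct factor. This factor is nonzero, since the surjection $\cL'\to\cL$ splits over $\Fq[J]$ and $\cL^J\neq0$. This is a contradiction.
\end{proof}

Let $u(x)$ be the dimension of a maximal connected unipotent subgroup of $H_x$, and let $b(x)$ be the dimension of the flag variety of $H_x$. Then $u(x)-b(x)$ is the dimension of the unipotent radical of $H_x$.

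\begin{lemma}\label{lem:constant}
If $(P)$ holds, then every point of $\X$ is reductive, and $u$ is constant on each irreducible component.
\end{lemma}

\begin{proof}
The number $u(x)$ is the maximum of $\dim(G_x\cap gR_u(B)g^{-1})$ over $g\in G/B$. As $G/B$ is proper, $u$ is upper semicontinuous. So $u(x)\le u(y)$ whenever $x$ specializes to $y$.

We claim that also $b(y)\le b(x)$. By $(P)$, we may assume that $\delta(y)=\delta(x)-1$. Consider the flag bundle $[X/B]\to\X$. In its fibre over $\bar x=\Spec\overline{k(x)}$, take the $G_x$-orbit of a point fixed by a Borel subgroup of $H_x$. This orbit has dimension $b(x)$. The closure $\mathcal W$ of its image in $[X/B]$ is irreducible of dimension $\delta(x)+b(x)$, and maps onto $\overline{\{x\}}$.

The preimage of $\overline{\{y\}}$ in $\mathcal W$ is a proper closed substack, so $\dim\mathcal W_{\bar y}\le b(x)$. On the other hand, $\mathcal W_{\bar y}$ is nonempty and $H_y$-stable. Each $H_y$-orbit in $G/B$ has solvable stabilizer, hence dimension at least $b(y)$. This proves the claim.

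Closed orbits in $X$ are affine, so closed points of $\X$ are reductive by Matsushima's criterion \cite{Ric77}. If $x$ specializes to a reductive point $y$, then
\[ u(x)\le u(y)=b(y)\le b(x)\le u(x). \]
So $x$ is reductive and $u(x)=u(y)$. Both statements follow.
\end{proof}

\subsection{Reduction to toral stabilizers}

\begin{prop}\label{prop:cover}
Assume that $X$ is affine and that all points of $\X$ are reductive. Let $\eta$ be a generic point of $\X$, and set $m=u(\eta)$. There is a proper schematic morphism $\pi\colon\Y^+\to\X$ such that:
\begin{enumerate}
\item $\Y^+$ satisfies $(D)$;
\item $\pi^*[m]$ is right t-exact, and $R\pi_*[-m]$ is t-exact;
\item $\pi^{-1}(\eta)$ is nonempty and consists of generic points of $\Y^+$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Let $X_0\subseteq X$ be the irreducible component corresponding to $\eta$. By Lemmas \ref{lem:purity} and \ref{lem:constant}, we have $u=m$ on $X_0$. Choose a geometric point $x_0$ of $X_0$ over $\eta$. Choose a cocharacter $\lambda$ of $H_{x_0}$ which is regular, that is, whose centralizer in $H_{x_0}$ is a torus. After translating $x_0$, we may assume that $\lambda$ is a cocharacter of $G$ defined over $k$.

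Let $P=L\ltimes R$ be the associated parabolic subgroup of $G$. Here $L$ is the centralizer of $\lambda$, and $R$ is the unipotent group contracted by $\lambda$. The group $N=\Gm\ltimes R$ acts on $X$ through $\lambda$. Set
\[ Y^+=\{z\in X_0\mid\dim N_z\geq m+1\}, \]
with its reduced structure. It is closed and $P$-stable, and it contains $x_0$. Let $Y\subseteq Y^+$ be the fixed locus of $\lambda$. We obtain morphisms
\[ \Y=[Y/L]\xrightarrow{\ \sigma\ }\Y^+=[Y^+/P]\xrightarrow{\ \pi\ }\X. \]
The morphism $\pi$ is proper and schematic, since $\Y^+$ is closed in a $G/P$-bundle over $\X$.

Let $z$ be a geometric point of $Y^+$. We have $\dim R_z\le u(z)=m$. Hence $\dim R_z=m$, and $N_z$ surjects onto $\Gm$. So $N_z$ contains a maximal torus of $N$, and $z$ is an $R$-translate of a point $y$ of $Y$. As $\dim(H_y\cap R)=m$ is the number of positive roots of $H_y$, the cocharacter $\lambda$ is regular in $H_y$. Thus $H_y\cap L$ is a maximal torus of $H_y$, and $H_y\cap P$ is a Borel subgroup. In particular, $\Y$ satisfies $(D)$ by Theorem \ref{thm:main}.

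\emph{Step 2: proof of (1).} Every point $ry$ of $Y^+$ has the limit $y$ under $\lambda(t)$ as $t\to0$. Since $Y^+$ is reduced and affine, the action of $\Gm$ on it extends to the monoid $\bA^1$. So does the conjugation action on $P$. Together they give a morphism $a\colon\bA^1\times\Y^+\to\Y^+$. Over $\Gm$, it is isomorphic to the projection $\mathrm{pr}$. Over $0$, it is $\sigma\rho$ for a retraction $\rho$ of $\sigma$.

For $K\in D^b_c(\Y^+)$, excision and \eqref{eq:line} give a natural triangle
\[ K[-1]\to R\mathrm{pr}_!\,a^*K\to\rho^*\sigma^*K\xrightarrow{+1}. \]
Every geometric point of $\Y^+$ comes from some $y\in Y$, and $a$ is constant on $\bA^1\times\{y\}$. So the middle term vanishes by \eqref{eq:line}. Hence $\rho^*\sigma^*\cong\mathrm{id}$, and $\sigma^*$ is an equivalence.

The morphism $\sigma$ is surjective and has a retraction, so it is bijective on points and preserves residue fields. By Step 1, it raises the dimension of stabilizers by $m$. Thus $\delta(y)=\delta(\sigma(y))+m$. The equivalence $\sigma^*[m]$ therefore matches the subcategories ${}^pD^{\le0}$, so it is t-exact. This proves (1).

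\emph{Step 3: proof of (2) and (3).} The fibre of $\pi$ over a geometric point $x$ of $X_0$ consists of the cosets $gP$ with $g^{-1}x\in Y^+$. By Step 1, we can choose $g$ such that $g\lambda g^{-1}$ is a regular cocharacter of $H_x$. This cocharacter determines $gP$.

A maximal torus of $H_x$ lies in one of $G$, so it contains only finitely many $G$-conjugates of $\lambda$. Hence the reduced fibre is a finite disjoint union of $H_x$-orbits, each isomorphic to the flag variety of $H_x$. It follows that the fibres of $|\Y^+|\to|\X|$ are finite and discrete, and that $\delta(z)=\delta(\pi(z))+m$ for all $z$. This gives (3), and shows that $\pi^*[m]$ is right t-exact. Its right adjoint $R\pi_*[-m]$ is then left t-exact.

A sheaf on $\Y^+$ restricts to an $H_x$-equivariant sheaf on each of these flag varieties. This restriction is constant, as Borel subgroups are connected. A flag variety has no higher $\Fq$-cohomology, by the Bruhat decomposition and \eqref{eq:line}. By proper base change, $R\pi_*[-m]$ therefore preserves ${}^pD^{\le0}$.
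\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:git}
For $\X=[X/G]$ as above, the following are equivalent:
\begin{enumerate}
\item $D^b(\Crys^C_\Z)^{op}\to D^b_c(\Z)$ is an equivalence for every closed substack $\Z\subseteq\X$;
\item condition $(P)$ holds;
\item every point of $\X$ is reductive.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:purity} and \ref{lem:constant}, it remains to show that (3) implies (1). By Proposition \ref{prop:descent}, we may assume that $X$ is affine. By Noetherian induction, we may assume that $\X$ is reduced and nonempty, and that its proper closed substacks satisfy $(D)$. Take $\eta$, $m$ and $\pi$ as in Proposition \ref{prop:cover}.

\emph{Step 1: for perverse $\cP,\cQ$ and $n>0$, every $\xi\colon\cP\to\cQ[n]$ is killed by a map of perverse sheaves $\cQ\to\cQ'$ whose kernel vanishes near $\eta$.}

Set $K=\pi^*\cP[m]$ and $\cQ_1={}^pH^0(\pi^*\cQ[m])$. By right t-exactness, there is a map $\pi^*\cQ[m]\to\cQ_1$, so $\xi$ induces $K\to\cQ_1[n]$. Let $\cQ_2$ be the cokernel of ${}^pH^{-n}K\to\cQ_1$. Then $K\to\cQ_2[n]$ is zero on perverse cohomology.

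As $\Y^+$ satisfies $(D)$, this map is represented by a chain map $K^\bullet\to\cQ_2[n]$ of complexes of perverse sheaves. Its component $K^{-n}\to\cQ_2$ vanishes on cycles, so it factors through the image of $K^{-n}$ in $K^{-n+1}$. Pushing out along the inclusion of this image gives a monomorphism $\cQ_2\to\cQ_3$ which makes the chain map null-homotopic.

By adjunction, the map from $\cQ$ to the perverse sheaf $\cQ'=R\pi_*\cQ_3[-m]$ kills $\xi$. Let $z$ be a point over $\eta$. It is a generic point of $\Y^+$, and the stalks of $K$ and $\pi^*\cQ[m]$ at $z$ lie in degree $-\delta(z)$. So $\pi^*\cQ[m]\to\cQ_2$ is an isomorphism at $z$, and $\pi^*\cQ[m]\to\cQ_3$ is injective at $z$. It follows that $\cQ\to\cQ'$ is injective at $\eta$.

\emph{Step 2: every injective $I\in\cA(\X)$ is acyclic.}

First let $M$ be a finite object which vanishes near $\eta$. By Lemma \ref{lem:affine}, we have $M=i_+M_0$, where $i$ is the inclusion of a proper closed substack whose complement is affine over $\X$. By Lemma \ref{lem:restrict} and the induction hypothesis, $i^\dagger I$ is acyclic. So $\Hom(M,I[n])=0$ for all $n>0$.

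We now prove this vanishing for all finite $M$ by induction on $n$, the case $n=1$ being automatic. A map $\zeta\colon M\to I[n]$ factors through $N[n]$ for some finite $N$. By Step 1, read in the opposite category, $\zeta$ is killed by a map $h\colon M'\to M$ of finite objects whose cokernel vanishes near $\eta$. So $\zeta$ factors through the cone of $h$, which is an extension of $\operatorname{coker}h$ by $(\ker h)[1]$.

We have $\Hom(\operatorname{coker}h,I[n])=0$ by the first case, and $\Hom(\ker h,I[n-1])=0$ by induction. Hence $\zeta=0$, and we conclude by Lemma \ref{lem:efface}(4).
\end{proof}

\begin{example}\label{ex:plane}
The stack $\X=[\bA^2/\mathrm{GL}_2]$ has two points, with stabilizers $\mathrm{GL}_2$ and $H=\Ga\rtimes\Gm$. By Theorem \ref{thm:git}, $B\mathrm{GL}_2$ satisfies $(D)$ and $\X$ does not satisfy $(D^+)$. So $\X$ itself fails $(D)$.

The argument of Step 2 in Proposition \ref{prop:cover}, applied to $B\Gm\to BH$, shows that $BH$ satisfies $(D)$. Thus $B\mathrm{GL}_2\sqcup BH$ satisfies $(D^+)$, although it has the same points and stabilizers as $\X$.
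\end{example}

\end{document}
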